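# Schwarz lemmas on complete Kähler manifolds without auxiliary curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni's general Schwarz lemmata assume, on a noncompact source, a lower bound for the bisectional curvature or a special exhaustion function. We remove this assumption from his trace estimate for every $\ell$, and from his $\ell$-volume estimate for $\ell=1$ and $\ell=\dim M$. For the remaining $\ell$-volume estimates we replace it by a weak volume growth condition. The proofs rest on a maximum principle for the complex Hessian that needs no curvature assumption, and on volume bounds for balls under a lower bound for $\mathrm{Ric}_\ell$. These include the sharp Bishop inequality for holomorphic sectional curvature.

## 1. Introduction

Throughout, $(M,\omega)$ is a connected complete Kähler manifold of complex dimension $m\ge2$. Fix $o\in M$, and write $B_R=B(o,R)$ and $V(R)=\operatorname{Vol}B_R$.

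For a complex $\ell$-plane $\Sigma$ with unitary basis $e_1,\dots,e_\ell$, and for $v\in\Sigma$, put
$$\mathrm{Ric}_\Sigma(v)=\sum_i R(v,\bar v,e_i,\bar e_i),\qquad S_\Sigma=\sum_j\mathrm{Ric}_\Sigma(e_j).$$
A bound on $\mathrm{Ric}_\ell$ or $S_\ell$ means that bound for all $\Sigma$ and all unit $v\in\Sigma$. Thus $\mathrm{Ric}_1=S_1=H$ is the holomorphic sectional curvature, $\mathrm{Ric}_m$ is the Ricci curvature, and $S_m=S$ is the Kähler scalar curvature.

Let $f:M\to(N,\omega_N)$ be a holomorphic map to a Kähler manifold. Let $\lambda_1\ge\dots\ge\lambda_m\ge0$ be the eigenvalues of $f^*\omega_N$ with respect to $\omega$, and put
$$\sigma_\ell=\lambda_1+\dots+\lambda_\ell,\qquad \pi_\ell=\lambda_1\cdots\lambda_\ell=\|\Lambda^\ell\partial f\|_0^2 .$$

### Known results

Yau [Y1] and Royden [R] bounded $\sigma_m$ when the Ricci curvature of $M$ is bounded below. Yau [Y1] also bounded the ratio of volume forms in terms of the scalar curvature of $M$, assuming in addition a Ricci lower bound.

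Chen–Cheng–Lu [CCL], Royden [R] and Ni [N1] bounded $\lambda_1$ in terms of the two holomorphic sectional curvatures. Each requires a further hypothesis on a noncompact source.

Ni [N2, Theorem 1.4] unified these results by proving (1) and (2) below. For noncompact $M$ he assumes:

> $(*)$ The bisectional curvature of $M$ is bounded below, or $M$ has an exhaustion $\rho$ with $|\partial\rho|+[\sqrt{-1}\partial\bar\partial\rho]_+=o(\rho)$.

When $\ell=m$, a Ricci lower bound suffices for his proof.

To my knowledge, all later versions keep hypotheses of this kind. See [Yu] for exhaustion conditions, and [PSR, §1] and [CLN, Theorem 1.5] for recent accounts. The bisectional bound is used for Hessian comparison, and it is not controlled by a lower bound for $H$.

### New results

Consider the condition
$$\liminf_{R\to\infty}R^{-2}\log V(R)<\infty. \tag{V}$$

**Theorem A.** Let $f:M\to N$ be a nonconstant holomorphic map from a complete Kähler manifold to a Kähler manifold. Let $1\le\ell\le m$, $K\ge0$ and $\kappa>0$.

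(i) Suppose $\mathrm{Ric}^M_\ell\ge-K$ and $H^N\le-\kappa$. Then, with no further assumption,
$$\sigma_\ell\le\frac{2d}{d+1}\,\frac K\kappa,\qquad d=\min\{\ell,\ \max_M\operatorname{rank}\partial f\}. \tag{1}$$

(ii) Suppose $S^M_\ell\ge-K$ and $\mathrm{Ric}^N_\ell\le-\kappa$. If $\ell=1$ or $\ell=m$, then, with no further assumption,
$$\pi_\ell\le\Big(\frac K{\ell\kappa}\Big)^\ell. \tag{2}$$
If $1<\ell<m$, then (2) holds whenever $M$ satisfies (V). In particular it holds if $\mathrm{Ric}^M_k$ is bounded below for some $k\in\{1,\dots,m\}$.

The identity map of complex hyperbolic space gives equality in (1) and (2). Two special cases are worth stating separately. On every complete Kähler manifold $M$:

- $H^M\ge-K$ and $H^N\le-\kappa$ imply $f^*\omega_N\le(K/\kappa)\,\omega$.
- Yau's Schwarz lemma for volume forms holds with only a scalar curvature lower bound on $M$.

I do not know whether (V) can be dropped from (ii) when $1<\ell<m$. In that range Theorem A weakens the first alternative of $(*)$, and I make no claim that it contains the second.

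The first tool is a maximum principle. Let $a>0$ and $b\ge0$. Call a continuous function $\sigma\ge0$ an **$(a,b)$-subsolution** if the following holds at each $x$ with $\sigma(x)>b/a$. There are a $C^2$ function $\phi\le\log\sigma$ near $x$, with equality at $x$, and a unit vector $v\in T^{1,0}_xM$, such that
$$\phi_{v\bar v}(x)\ge a\sigma(x)-b .$$
Only one direction is required at each point, and it may depend on the point arbitrarily.

**Theorem B.** Let $\sigma$ be an $(a,b)$-subsolution on a complete Kähler manifold. For all $R>0$ and $p\ge m$,
$$\int_{B_R}\sigma^p\,dV\le36\Big(\frac{b+288m^2p/R^2}{a}\Big)^pV(2R). \tag{3}$$
If (V) holds, then $\sigma\le b/a$.

The second tool supplies (V).

**Theorem C.** Let $M$ be a complete Kähler manifold.

(i) If $\mathrm{Ric}_\ell$ is bounded below for some $\ell$, then $V(R)\le Ce^{CR}$ for some constant $C$.

(ii) Suppose $H\ge-K$ with $K\in\mathbb R$. If $K<0$, assume $R<\pi/\sqrt{-K}$. Then $V(R)$ is at most the volume of an $R$-ball in the simply connected $m$-dimensional complex space form with $H\equiv-K$.

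For positive $H$, the sharp bound on the total volume was proved by Datar and Seshadri [DS]. Part (ii) treats balls, and all signs of the curvature.

### Sources of the ideas

The Bochner inequalities in §5 are those of Ni and Royden. I use an auxiliary Monge–Ampère solution as a comparison function, in the spirit of Guo–Phong–Tong [GPT]. The large exponent $\beta$ is Berman's device for approximating envelopes [B]. The conformal enlargement of the metric is borrowed from the Ricci flow constructions of Hochard and Lee–Tam [LT].

The radial comparison in §4 is modelled on Liu's three circle theorem [L]. Proposition 3 is an analogue of the Aleksandrov and holomorphic Morse inequalities. For the Laplacian, maximum principles under volume growth are classical; see [PRS].

### Conventions

We write $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$ and $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$. Then
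$$dd^c=\sqrt{-1}\partial\bar\partial,\qquad dV=\omega^m/m!,\qquad d\phi\wedge d^c\phi\le\tfrac12|\nabla\phi|^2\omega .$$
Let $e$ be a real unit vector and $v=(e-\sqrt{-1}Je)/\sqrt2$. Then $2\phi_{v\bar v}=\nabla^2\phi(e,e)+\nabla^2\phi(Je,Je)$. If $v\in\Sigma$, then $\mathrm{Ric}_\Sigma(v)=\sum\sec(e,e')$, where $e'$ runs over an orthonormal basis of $e^\perp$ in the real $2\ell$-plane underlying $\Sigma$.

## 2. Monge–Ampère tools

In this section $\Omega\Subset M$ is open with smooth boundary. When $M$ is compact we also allow $\Omega=M$, with $\alpha=\omega$.

**Lemma 1.** Let $\alpha$ be a smooth positive $(1,1)$-form on $\bar\Omega$, not necessarily closed. Let $\Psi>0$ be smooth and let $\beta>0$. Suppose $\bar w\in C^\infty(\bar\Omega)$ satisfies
$$\alpha-dd^c\bar w>0,\qquad(\alpha-dd^c\bar w)^m\ge\Psi e^{-\beta\bar w}\alpha^m .$$
Then there is $w\in C^\infty(\bar\Omega)$ with
$$\alpha-dd^cw>0,\qquad(\alpha-dd^cw)^m=\Psi e^{-\beta w}\alpha^m,\qquad w=\bar w\text{ on }\partial\Omega .$$
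Moreover $w\le\bar w$.

*Proof.* Existence is the theorem of Guan and Li [GL, Theorem 1.1], applied to $-w$ with subsolution $-\bar w$. It requires no convexity of $\partial\Omega$. If $\Omega=M$, existence is the Aubin–Yau theorem [Y2].

At a positive maximum of $w-\bar w$ we would have $\alpha-dd^cw\ge\alpha-dd^c\bar w>0$. This gives $e^{-\beta w}\ge e^{-\beta\bar w}$, a contradiction. ∎

By completeness, for each $R>0$ there is a smooth function $\zeta:M\to[0,1]$ with
$$\zeta=1\text{ on }B_R,\qquad\operatorname{supp}\zeta\Subset B_{2R},\qquad|\nabla\zeta|\le2/R. \tag{4}$$
For $0<t<1$ and $\varepsilon>0$ put
$$F=-2\log\big(t+(1-t)\zeta\big),\qquad\alpha=\varepsilon e^F\omega. \tag{5}$$
Then $1\le e^F\le t^{-2}$, with $F=0$ on $B_R$ and $e^F=t^{-2}$ off $\operatorname{supp}\zeta$. Since $|\nabla F|^2\le16R^{-2}e^F$,
$$dF\wedge d^cF\le\delta^2\alpha,\qquad\text{where }\delta^2=\frac8{\varepsilon R^2}. \tag{6}$$
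The constant $\delta$ does not depend on $t$. So we may make $\alpha$ as large as we like outside $B_{2R}$ at no cost in the next lemma.

**Lemma 2.** Let $\alpha$ be as in (5), and let $w\in C^\infty(\bar\Omega)$ satisfy $\theta:=\alpha-dd^cw>0$. Let $\chi\ge0$ be a smooth function on $\mathbb R$, let $c\in\mathbb R$, and put $G=e^{cF}\chi(w)$. Define
$$I_j=\int_\Omega G\,\alpha^j\wedge\theta^{m-j}\quad(0\le j\le m),$$
$$T_j=\alpha^j\wedge\theta^{m-1-j},\qquad\Phi_j=\int_{\partial\Omega}G\,d^cw\wedge T_j\quad(0\le j<m).$$
Assume that every $\Phi_j\ge0$, and put $\Phi=\sum_j\Phi_j$. Let $q>0$ be such that
$$\eta:=m(|c|+m)\,\delta/\sqrt q<1 .$$

(a) If $\chi'\ge q\chi$, then $I_m\le(I_0+\Phi)/(1-\eta)$.

(b) If $\chi'\le-q\chi$, then $I_0+\Phi\le I_m/(1-\eta)$.

*Proof.* Put
$$D_j=\int_\Omega e^{cF}|\chi'(w)|\,dw\wedge d^cw\wedge T_j\ge0,$$
and let $X$ be the largest of all the numbers $I_j$ and $D_j$.

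Since $\omega$ is closed, $d\theta=d\alpha=dF\wedge\alpha$. Hence
$$dT_j=dF\wedge\big(jT_j+(m-1-j)T_{j+1}\big),$$
where the last term is absent for $j=m-1$. Apply Stokes' theorem to $G\,d^cw\wedge T_j$ and use $dd^cw=\alpha-\theta$. This gives
$$\Phi_j=I_{j+1}-I_j\pm D_j+E_j,$$
$$E_j=\int_\Omega G\,dF\wedge d^cw\wedge\big((c+j)T_j+(m-1-j)T_{j+1}\big).$$
The sign is $+$ in case (a) and $-$ in case (b).

By Cauchy–Schwarz for the positive form $T_k$, together with (6) and $q\chi\le|\chi'|$,
$$\Big|\int_\Omega G\,dF\wedge d^cw\wedge T_k\Big|\le(\delta^2I_{k+1})^{1/2}(D_k/q)^{1/2}\le\delta X/\sqrt q .$$
Therefore $|E_j|\le\eta X/m$.

In case (a) we get $I_{j+1}+D_j\le I_j+\Phi_j+\eta X/m$. Summing upwards from $j=0$ shows that every $I_j$ and $D_j$ is at most $I_0+\Phi+\eta X$. So $I_m\le X\le(I_0+\Phi)/(1-\eta)$.

In case (b) we get $I_j+D_j+\Phi_j\le I_{j+1}+\eta X/m$. Summing downwards from $j=m-1$ shows that both $X$ and $I_0+\Phi$ are at most $I_m+\eta X$. The first bound gives $X\le I_m/(1-\eta)$, and the second then gives the claim. ∎

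## 3. Proof of Theorem B

If $M$ is compact, evaluation at a maximum point gives $\sigma\le b/a$, and both assertions follow. So assume $M$ is noncompact.

**Step 1: a barrier.** Put $\varepsilon=288m^2p/R^2$. Take $\zeta$ as in (4), and a smooth open set $\Omega$ with $\operatorname{supp}\zeta\subset\Omega\Subset B_{2R}$. Choose $t\in(0,1)$ so small that
$$t^2\max_{\bar\Omega}\sigma\le\varepsilon/a. \tag{7}$$
Define $F$ and $\alpha$ by (5), and let $\tau=-2\log t$. Then $0\le F\le\tau$, and $F=\tau$ on $\partial\Omega$.

Apply Lemma 1 with $\Psi=e^{\beta F}$ and $\bar w\equiv\tau$. We obtain $w\le\tau$ with
$$\theta=\alpha-dd^cw>0,\qquad\theta^m=e^{-\beta(w-F)}\alpha^m,\qquad w=\tau\text{ on }\partial\Omega .$$
Choose $A\ge1$, independent of $\beta$, with $\alpha-dd^cF\le A\alpha$ on $\bar\Omega$. At an interior minimum of $w-F$ we have $\theta\le A\alpha$. Hence $w-F\ge-\beta^{-1}m\log A$ on $\bar\Omega$. Fix $\beta\ge p$ so large that
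$$w\ge F-1/p. \tag{8}$$

**Step 2: comparison.** Let $x$ maximize $\sigma e^{-w}$ on $\bar\Omega$. We claim that
$$\sigma(x)\le\frac{b+\varepsilon}a\,e^{F(x)} .$$
This is clear if $\sigma(x)\le b/a$, and it follows from (7) if $x\in\partial\Omega$. Otherwise take $\phi$ and $v$ from the definition of a subsolution. Then $\phi-w$ has a local maximum at $x$, so
$$a\sigma(x)-b\le\phi_{v\bar v}\le w_{v\bar v}\le\varepsilon e^{F(x)} .$$
This proves the claim. Combining it with (8) gives
$$\sigma\le e^{1/p}\,\frac{b+\varepsilon}a\,e^w\quad\text{on }\Omega. \tag{9}$$

**Step 3: the size of the barrier.** We apply Lemma 2 with $q=p$ to the two weights
$$G^+=e^{p(w-2F)},\qquad G^-=e^{-pw}.$$
Denote the corresponding integrals by $I_j^\pm$. Since $p\ge m$, in both cases $\eta\le3m\sqrt p\,\delta=\frac12$.

Both weights equal $e^{-p\tau}$ on $\partial\Omega$, so they have the same boundary terms $\Phi_j$. These are nonnegative. Indeed, $w$ is constant on $\partial\Omega$ and attains its maximum there, so $dw$ is a nonnegative multiple of the outward conormal.

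Put $Z=\int_\Omega e^{-pF}\alpha^m$. Since $p\ge m$ and $F\ge0$, we have $Z\le\varepsilon^m\int_\Omega\omega^m$. By (8), $I_m^-\le eZ$. Lemma 2(b) then gives
$$I_0^-+\Phi\le2eZ .$$
On $\{w\le F\}$ we have $G^+\le G^-$. On $\{w>F\}$ the equation gives
$$G^+\theta^m=e^{(p-\beta)(w-F)}e^{-pF}\alpha^m\le e^{-pF}\alpha^m .$$
Thus $I_0^+\le I_0^-+Z$, and Lemma 2(a) gives
$$I_m^+\le2(I_0^++\Phi)\le2(2e+1)Z\le13Z .$$
Since $F=0$ on $B_R$, it follows that $\int_{B_R}e^{pw}dV\le13\,V(2R)$. Together with (9) and $13e<36$, this proves (3).

**Step 4: the pointwise bound.** Assume (V). There are $L<\infty$ and $R_j\to\infty$ with $V(2R_j)\le e^{LR_j^2}$. Use (3) with $R=R_j$ and $p=R_j^2$. Restrict the integral to a fixed ball, take $p$-th roots, and let $j\to\infty$. We find that every $(a,b)$-subsolution satisfies
$$\sup_M\sigma\le e^L\,\frac{b+288m^2}a. \tag{10}$$
In particular $\Lambda=\sup\sigma$ is finite.

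Suppose $\Lambda>b/a$. Choose $\Lambda_0\in(b/a,\Lambda)$ and put $c=a\Lambda_0-b>0$. For $k\ge1$ set
$$\tilde\sigma=(\sigma/\Lambda)^k,\qquad\tilde a=kc,\qquad\tilde b=kc\,(\Lambda_0/\Lambda)^k .$$
Where $\tilde\sigma>\tilde b/\tilde a$ we have $\sigma>\Lambda_0$, and hence $k\phi_{v\bar v}\ge kc\ge\tilde a\tilde\sigma-\tilde b$. So $\tilde\sigma$ is an $(\tilde a,\tilde b)$-subsolution. Now (10) gives
$$1\le e^L\Big((\Lambda_0/\Lambda)^k+\frac{288m^2}{kc}\Big),$$
which is false for large $k$. ∎

## 4. Proof of Theorem C

For a real $(1,1)$-form $\theta$, let $\theta^m_+$ denote $\theta^m$ where $\theta>0$, and $0$ elsewhere. It depends continuously on $\theta$.

Let $\psi\ge0$ be a continuous function on $M$. Call $x$ a **contact point** of $\psi$ if $\psi(x)>0$ and there is a $C^2$ function $w$ near $x$ such that $\psi-w$ has a local maximum at $x$ and $\omega-dd^cw>0$ at $x$.

**Proposition 3.** Let $\psi\ge0$ be continuous with compact support on a complete Kähler manifold. Suppose that all its contact points lie in a compact set $Q$, and that $\psi$ is smooth near $Q$. Then
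$$\int_{\{\psi>0\}}\omega^m\le\int_Q(\omega-dd^c\psi)^m_+ .$$

*Proof.* Let $h\ge0$ be smooth, compactly supported in an open set where $\psi$ is smooth, and such that $h\,\omega^m\ge(\omega-dd^c\psi)_+^m$ on $Q$. It suffices to bound the left side by $\int h\,\omega^m$ for every such $h$.

Put $L=1+\max\psi$ and fix $s\in(0,1)$. Take $R>8m^4$ so large that $B_R$ contains the supports of $\psi$ and $h$. Choose a smooth function $\bar w:M\to[s,L]$ that equals $L$ near $\bar B_{2R}$ and equals $s$ outside a compact set. Let $\Omega\Subset M$ be a smooth open set containing that compact set.

Define $\alpha$ by (5) with $\varepsilon=1$. On the support of $dd^c\bar w$ we have $\alpha=t^{-2}\omega$. So we can fix $t$ such that $dd^c\bar w\le\alpha/2$. If $M$ is compact, we simply take $R>\operatorname{diam}M$, $\Omega=M$, $\alpha=\omega$ and $\bar w=L$.

For large $\beta$,
$$e^{-\beta\bar w}+he^{\beta(\psi-\bar w)}\le e^{-\beta s}+e^{-\beta}\max h\le2^{-m}.$$
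Lemma 1, with the smooth function $\Psi=1+he^{\beta\psi}$, therefore gives $w\le L$ with
$$\theta=\alpha-dd^cw>0,\qquad\theta^m=\big(e^{-\beta w}+he^{\beta(\psi-w)}\big)\alpha^m,\qquad w=s\text{ on }\partial\Omega .$$

We claim that $w\ge\psi$. If not, $\psi-w$ has a positive maximum at an interior point $x$. There are two cases.

- Suppose $\psi(x)=0$. Since $\psi\ge0$, the function $w$ has a negative minimum at $x$. Then $\theta\le\alpha$ at $x$, whereas the equation gives $\theta^m>\alpha^m$.
- Suppose $\psi(x)>0$. Then $\alpha=\omega$ at $x$, so $x$ is a contact point and lies in $Q$. Thus $0<\theta\le\omega-dd^c\psi$ at $x$, and so $\theta^m\le h\,\omega^m$. The equation gives $\theta^m>h\,\omega^m$.

Both cases are impossible, so the claim holds. It follows that
$$\theta^m\le e^{-\beta w}\alpha^m+h\,\omega^m .$$

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,s]$ and to $1$ on $[2s,\infty)$. Apply Lemma 2(a) with $c=0$, $q=1/R$ and $\chi(w)=e^{w/R}\chi_0(w)$. The boundary terms vanish, and $\eta=m^2\sqrt{8/R}<1$. We obtain
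$$\int_{\{\psi\ge2s\}}\omega^m\le I_m\le\frac{I_0}{1-\eta}\le\frac{e^{L/R}}{1-m^2\sqrt{8/R}}\Big(e^{-\beta s}\int_\Omega\alpha^m+\int h\,\omega^m\Big).$$
Let $\beta\to\infty$, then $R\to\infty$, and finally $s\to0$. ∎

**A radial function.** Assume $\mathrm{Ric}_\ell\ge-K$. Define $\mathrm{sn}$ by
$$\mathrm{sn}''=\frac K{2\ell-1}\,\mathrm{sn},\qquad\mathrm{sn}(0)=0,\qquad\mathrm{sn}'(0)=1 .$$
Take $R$ with $\mathrm{sn}>0$ on $(0,R]$. Put $A=\mathrm{sn}^{2\ell-1}$ and $\nu=\int_0^RA$.

Fix a smooth nondecreasing function $\xi$ with $\xi=0$ on $[0,\frac12]$ and $\xi=1$ on $[1,\infty)$. For $0<\epsilon<\min\{R,\operatorname{inj}(o)\}$ define
$$\psi_\epsilon(r)=2\ell\int_r^R\frac{\xi(t/\epsilon)}{A(t)}\Big(\int_t^RA\Big)dt\quad\text{for }r\le R,$$
and $\psi_\epsilon(r)=0$ for $r\ge R$. Then
$$\psi_\epsilon'\le0,\qquad\psi_\epsilon''+\frac{A'}A\psi_\epsilon'=2\ell\quad\text{on }(\epsilon,R). \tag{11}$$
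Regard $\psi_\epsilon$ as a function on $M$ by setting $r=d(o,\cdot)$. It is positive exactly on $B_R$, and it is smooth near $\bar B_\epsilon$.

**All contact points lie in $\bar B_\epsilon$.** Suppose that $\psi_\epsilon-w$ has a local maximum at a point $x$ with $r=d(o,x)\in(\epsilon,R)$. Let $\gamma:[0,r]\to M$ be a unit speed minimizing geodesic from $o$ to $x$. Choose a parallel field $\Sigma$ of complex $\ell$-planes along $\gamma$ containing $\gamma'$. Let $E_1=\gamma',E_2,\dots,E_{2\ell}$ be a parallel real orthonormal basis of $\Sigma$.

Put $j(t)=\mathrm{sn}(t)/\mathrm{sn}(r)$. For $i\ge2$, let $L_i(s)$ be the length of the curve $t\mapsto\exp_{\gamma(t)}(s\,j(t)E_i(t))$. Then $L_i'(0)=0$, and the second variation formula gives
$$\sum_{i\ge2}L_i''(0)\le\int_0^r\big((2\ell-1)j'^2+Kj^2\big)\,dt=\frac{A'(r)}{A(r)} .$$
Put also $L_1(s)=r+s$.

For every $i$ we have $d(o,\exp_xsE_i)\le L_i(s)$ for small $s$, with equality at $s=0$. This holds even if $x$ is a cut point. Since $\psi_\epsilon$ is nonincreasing, the function $\psi_\epsilon(L_i(s))-w(\exp_xsE_i)$ has a local maximum at $s=0$. Summing second derivatives and using (11), we get
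$$2\operatorname{tr}_\Sigma dd^cw=\sum_{i=1}^{2\ell}\nabla^2w(E_i,E_i)\ge\psi_\epsilon''+\frac{A'}A\psi_\epsilon'=2\ell .$$
So $\omega-dd^cw$ has nonpositive trace on $\Sigma$, and $x$ is not a contact point.

Proposition 3 now gives
$$m!\,V(R)\le\int_{\bar B_\epsilon}(\omega-dd^c\psi_\epsilon)_+^m. \tag{12}$$

**Proof of (i).** We may take $K>0$. Fix $\epsilon<\min\{1,\operatorname{inj}(o)\}$ and let $R\ge1$ vary. Near $\bar B_\epsilon$,
$$\psi_\epsilon'(r)=-2\ell\,\frac{\xi(r/\epsilon)}{A(r)}\Big(\nu-\int_0^rA\Big).$$
Hence $|dd^c\psi_\epsilon|\le C(1+\nu)$ on $\bar B_\epsilon$, with $C$ independent of $R$. By (12), $V(R)\le C'(1+\nu)^m$. Since $\nu$ grows at most exponentially in $R$, this proves (i).

**Proof of (ii).** Now $\ell=1$. We fix $R$ and let $\epsilon\to0$.

Choose holomorphic coordinates $z$ centred at $o$ in which the smooth function $r^2$ equals $|z|^2+O(|z|^3)$. Substitute $z=\epsilon y$. The following limits hold smoothly on compact sets:
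$$\omega\to0,\qquad\frac{r^2}{\epsilon^2}\to|y|^2,\qquad\frac d{dt}\psi_\epsilon(\epsilon t)\to-\frac{2\nu\,\xi(t)}t .$$
Thus $\omega-dd^c\psi_\epsilon\to dd^cP(|y|)$, where $P'(t)=2\nu\xi(t)/t$.

The function $P(|y|)$ is smooth. It is plurisubharmonic, because $tP'(t)$ is nonnegative and nondecreasing. For $|y|\ge1$ it equals $\nu\log|y|^2$ plus a constant. By Stokes' theorem, its Monge–Ampère mass on the unit ball is $(2\pi\nu)^m$. So (12) gives
$$V(R)\le\frac1{m!}\Big(2\pi\int_0^R\mathrm{sn}\Big)^m .$$
For $K=0$ the right side is $\pi^mR^{2m}/m!$. For $K\neq0$ it is
$$\frac1{m!}\Big(\frac{4\pi}K\sinh^2\frac{\sqrt K\,R}2\Big)^m,$$
read trigonometrically when $K<0$. These are the volumes of the model balls. ∎

## 5. Proof of Theorem A, except (ii) for $\ell=m$

We first recall Ni's Bochner inequalities [N2, §3].

Fix $x\in M$ and a unitary eigenbasis $e_1,\dots,e_m$ for $\lambda_1,\dots,\lambda_m$. The vectors $Y_i=\partial f(e_i)$ are orthogonal, and $|Y_i|^2=\lambda_i$. Take holomorphic normal coordinates at $x$ with $\partial_i=e_i$ at $x$. Let $E$ be the local holomorphic subbundle spanned by $\partial_1,\dots,\partial_\ell$. Its second fundamental form vanishes at $x$, so its curvature at $x$ is the restriction of $R^M$.

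Using Hilbert–Schmidt norms, put
$$U=\big|\partial f|_E\big|^2,\qquad W=\big|\Lambda^\ell(\partial f|_E)\big|^2 .$$
These functions are smooth. By the min–max principle, $U\le\sigma_\ell$ and $W\le\pi_\ell$, with equality at $x$.

Away from its zeros, a holomorphic section $s$ of a Hermitian holomorphic bundle satisfies
$$(\log|s|^2)_{v\bar v}\ge-R(v,\bar v,s,\bar s)/|s|^2 .$$
Apply this to $\partial f|_E$ and to its $\ell$-th exterior power. For $v\in T^{1,0}_xM$ and $Y=\partial f(v)$ we get, at $x$,
$$(\log U)_{v\bar v}\ge\frac1{\sigma_\ell}\sum_{i\le\ell}\Big(\lambda_iR^M(v,\bar v,e_i,\bar e_i)-R^N(Y,\bar Y,Y_i,\bar Y_i)\Big) \tag{13}$$
if $\sigma_\ell(x)>0$, and
$$(\log W)_{v\bar v}\ge\sum_{i\le\ell}\Big(R^M(v,\bar v,e_i,\bar e_i)-\lambda_i^{-1}R^N(Y,\bar Y,Y_i,\bar Y_i)\Big) \tag{14}$$
if $\pi_\ell(x)>0$.

**Part (i).** Write $r_{ij}=R^N(Y_i,\bar Y_i,Y_j,\bar Y_j)$ for $i,j\le\ell$. Following Royden, apply $H^N\le-\kappa$ to $\sum_{j\le\ell}e^{\sqrt{-1}t_j}Y_j$ and average over the angles $t_j$. This gives
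$$2\sum_{i,j}r_{ij}-\sum_ir_{ii}\le-\kappa\sigma_\ell^2 .$$
We also have $r_{ii}\le-\kappa\lambda_i^2$, and at most $d$ of $\lambda_1,\dots,\lambda_\ell$ are nonzero. Hence
$$\sum_{i,j}r_{ij}\le-\frac\kappa2\Big(\sigma_\ell^2+\sum_{i\le\ell}\lambda_i^2\Big)\le-\frac{d+1}{2d}\,\kappa\,\sigma_\ell^2 .$$
Summing (13) over $v=e_1,\dots,e_\ell$ gives
$$\sum_{j\le\ell}(\log U)_{j\bar j}\ge\frac{d+1}{2d}\,\kappa\,\sigma_\ell-K .$$
One of the $\ell$ terms on the left is at least their average. So $\sigma_\ell$ is an $(a,b)$-subsolution with
$$a=\frac{(d+1)\kappa}{2d\ell},\qquad b=\frac K\ell .$$
Theorem C(i) gives (V), and Theorem B gives (1).

**Part (ii) under (V).** Put $\sigma=\pi_\ell^{1/\ell}$. At a point where $\sigma>0$, sum (14) over $v=e_1,\dots,e_\ell$. With the arithmetic–geometric mean inequality, this gives
$$\sum_{j\le\ell}(\log W)_{j\bar j}\ge\kappa\sum_{j\le\ell}\lambda_j-K\ge\ell\kappa\sigma-K .$$
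Taking $\phi=\ell^{-1}\log W$, we see that $\sigma$ is a $(\kappa/\ell,\,K/\ell^2)$-subsolution. Theorem B gives (2).

By Theorem C(i), condition (V) holds as soon as some $\mathrm{Ric}_k^M$ is bounded below. This is automatic when $\ell=1$, because $S_1=\mathrm{Ric}_1$. ∎

## 6. Proof of Theorem A(ii) for $\ell=m$

Here we know only that $S^M\ge-K$, so Theorem C does not apply. An integrable pluricanonical section takes the place of the volume bound.

We use the following special case of Demailly's theorem [D, Théorème 5.1].

> Let $L$ be a holomorphic line bundle on a complete Kähler $m$-fold, with a singular Hermitian metric whose local weights are plurisubharmonic. Let $\mu$ be a smooth $\bar\partial$-closed $L$-valued $(m,1)$-form. Suppose $\mu$ has compact support in an open set where the metric is smooth and has positive curvature. Then $\mu=\bar\partial\tau$ for some square integrable $L$-valued $(m,0)$-form $\tau$.

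We may assume $\pi_m\not\equiv0$. Put $u=\log\pi_m$ and $\Delta=\operatorname{tr}_\omega dd^c$, which is half the Riemannian Laplacian. For $\ell=m$ we have $W=\pi_m$ in (14). Therefore, on $\{u>-\infty\}$,
$$dd^cu\ge\mathrm{Ric}_\omega+\kappa f^*\omega_N,\qquad\Delta u\ge m\kappa e^{u/m}-K. \tag{15}$$
In local coordinates, $u+\log\det g$ is plurisubharmonic where it is finite, and it is continuous with values in $[-\infty,\infty)$. It is therefore plurisubharmonic everywhere. This function is the local weight of the metric $|\cdot|^2e^{-u}$ on the canonical bundle $K_M$, where $|\cdot|$ is induced by $\omega$.

**Step 1: a section.** Choose a coordinate ball $D=\{|z|<1\}\Subset\{u>-\infty\}$. Choose a cutoff $0\le\chi\le1$, compactly supported in $D$ and equal to $1$ near $z=0$. Put $\varphi=m\chi\log|z|^2\le0$.

By (15), for a large integer $k$ the metric $|\cdot|^2e^{-ku-\varphi}$ on $K_M^k$ has semipositive curvature on $M$ and positive curvature on $D\setminus\{0\}$. Let
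$$s_0=\chi\,(dz^1\wedge\dots\wedge dz^m)^{k+1},$$
and solve $\bar\partial\tau=\bar\partial s_0$ by Demailly's theorem. Near $z=0$ the section $\tau$ is holomorphic. It vanishes at $0$, because $|z|^{-2m}$ is not integrable.

Thus $s=s_0-\tau$ is a nonzero holomorphic section of $K_M^{k+1}$. The function $y=\log|s|^2$ satisfies
$$Z:=\int_Me^{y-ku}\,dV<\infty,\qquad\Delta y=(k+1)S\ge-(k+1)K\ \text{ on }\{s\ne0\}. \tag{16}$$

**Step 2: a perturbation of $u$.** Fix real numbers $c<c'$ with $m\kappa e^{c/m}>K$. For $0<\epsilon\le1$ put
$$v=u+\epsilon y-c',\qquad G=(e^v-1)_+,\qquad P=1+e^{u/m}.$$
The function $v$ is smooth near the closed set $\{v\ge0\}$, so $G$ is locally Lipschitz.

By (15) and (16), there are constants $\delta,C>0$ such that, for all sufficiently small $\epsilon$,
$$\Delta v\ge m\kappa e^{u/m}-K-\epsilon(k+1)K\ge2\delta P-C\,\mathbf 1_{\{u\le c\}}\quad\text{on }\{v\ge0\}. \tag{17}$$
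The constants $\delta$ and $C$ do not depend on $\epsilon$.

Since $\epsilon\le1$,
$$G\le e^{v/\epsilon}=e^{-c'/\epsilon}\,e^{(k+1/\epsilon)u}\,e^{y-ku}.$$
Choose an integer $n\ge1+m(k+1/\epsilon)$, so that $e^{(k+1/\epsilon)u}\le P^{n-1}$. Then (16) gives
$$\int_MGP^{1-n}\,dV<\infty,\qquad\int_{\{u\le c\}}G\,dV\le e^{kc}\,e^{-(c'-c)/\epsilon}Z. \tag{18}$$

**Step 3: integration by parts.** Take $\zeta$ as in (4). Using $G\le e^v$ and completing the square, we find
$$\begin{aligned}\int\zeta^{2n}G\,\Delta v&=-\frac12\int_{\{v>0\}}\Big(\zeta^{2n}e^v|\nabla v|^2+2n\zeta^{2n-1}G\,\langle\nabla\zeta,\nabla v\rangle\Big)\\&\le\frac{2n^2}{R^2}\int\zeta^{2n-2}G .\end{aligned}$$
By Young's inequality,
$$2n^2R^{-2}\zeta^{2n-2}\le\delta P\zeta^{2n}+C_{n,\delta}\,R^{-2n}P^{1-n}.$$
Combining these two inequalities with (17) gives
$$\delta\int\zeta^{2n}GP\le C\int_{\{u\le c\}}G+C_{n,\delta}\,R^{-2n}\int_MGP^{1-n}.$$
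Let $R\to\infty$ with $\epsilon$ and $n$ fixed. By (18) and $P\ge1$,
$$\delta\int_M\big(e^{u+\epsilon y-c'}-1\big)_+\,dV\le Ce^{kc}Z\,e^{-(c'-c)/\epsilon}.$$

Now let $\epsilon\to0$. The right side tends to $0$, and $y$ is finite almost everywhere. Fatou's lemma gives $u\le c'$ almost everywhere, and hence everywhere by continuity.

The numbers $c<c'$ were arbitrary subject to $m\kappa e^{c/m}>K$. Therefore
$$\pi_m=e^u\le\Big(\frac K{m\kappa}\Big)^m .$$
This completes the proof of Theorem A. ∎

## References

[B] R. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019).

[CCL] Z. Chen, S.-Y. Cheng and Q. Lu, *On the Schwarz lemma for complete Kähler manifolds*, Sci. Sinica 22 (1979).

[CLN] H. Chen, K. Liu and X. Nie, *Rigidity for Schwarz lemmas on Kähler manifolds*, arXiv:2612.14664.

[D] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.

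[DS] V. Datar and H. Seshadri, *Volume comparison and rigidity for positive holomorphic sectional curvature*, arXiv:2608.15850.

[GL] B. Guan and Q. Li, *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010); arXiv:0910.1851.

[GPT] B. Guo, D. H. Phong and F. Tong, *On $L^\infty$ estimates for complex Monge–Ampère equations*, Ann. of Math. 198 (2023).

[L] G. Liu, *Three-circle theorem and dimension estimate for holomorphic functions on Kähler manifolds*, Duke Math. J. 165 (2016).

[LT] M.-C. Lee and L.-F. Tam, *Chern–Ricci flows on noncompact complex manifolds*, J. Differential Geom. 115 (2020).

[N1] L. Ni, *Liouville theorems and a Schwarz lemma for holomorphic mappings between Kähler manifolds*, Comm. Pure Appl. Math. 74 (2021), 1100–1126.

[N2] L. Ni, *General Schwarz lemmata and their applications*, arXiv:1907.11337.

[PRS] S. Pigola, M. Rigoli and A. G. Setti, *Maximum principles on Riemannian manifolds and applications*, Mem. Amer. Math. Soc. 174 (2005).

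[PSR] X. Pang, Y. Sha and X.-A. Ren, *Spectral Schwarz lemmas and parallel obstructions to metric comparison*, arXiv:2610.23011.

[R] H. L. Royden, *The Ahlfors–Schwarz lemma in several complex variables*, Comment. Math. Helv. 55 (1980), 547–558.

[Y1] S.-T. Yau, *A general Schwarz lemma for Kähler manifolds*, Amer. J. Math. 100 (1978), 197–203.

[Y2] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.

[Yu] W. Yu, *Tamed exhaustion functions and Schwarz type lemmas for almost Hermitian manifolds*, Bull. Korean Math. Soc. 59 (2022), 1423–1438.
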